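\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\ct}{\mathbin{\square}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Morita--Galois objects for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commuting actions of two locally compact quantum groups on a von Neumann algebra define a bimodule category over their representation categories. We prove that it is invertible if and only if the actions are faithful and integrable, each fixed point algebra has trivial commutant in the other, and one of them admits a nonzero invariant central vector. This removes compactness from a theorem of Neshveyev and Yamashita, and it also sharpens their theorem in the compact case. There, freeness and the Morita--Galois isomorphism follow from faithfulness, triviality of the two relative commutants and finite dimensionality of one fixed point algebra. None of the conditions can be omitted.
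\end{abstract}

\maketitle

\section*{Introduction}

Relations between the representation categories of two quantum groups tend to be implemented by an algebra on which both of them act. The model case is monoidal equivalence, which corresponds to a pair of commuting free ergodic actions. This is due to Schauenburg~\cite{Sch} for Hopf algebras and to Bichon, De Rijdt and Vaes~\cite{BDV} for compact quantum groups. The theory of such Galois objects was carried over to locally compact quantum groups by De Commer~\cite{DC}.

A coarser relation is the categorical Morita equivalence of M\"uger~\cite{Mu}, which amounts to the existence of an invertible bimodule category~\cite{ENO}. Its dynamical counterpart for compact quantum groups was found by Neshveyev and Yamashita~\cite[Theorem~3.7]{NY}. Let $G_1$ and $G_2$ act on a unital C$^*$-algebra $A$ by commuting actions. Their theorem says that the category $\DD_A$ of equivariant modules is invertible exactly when $A$ is a \emph{Morita--Galois object}. This means that both actions are free and there is an equivariant module isomorphism $A^{G_1}\otimes A\cong A^{G_2}\otimes A$ exchanging the actions of the two fixed point algebras. They deduce that these algebras are then finite dimensional and have trivial relative commutants in each other. The proof rests on rigidity and Frobenius algebras, neither of which is available for noncompact quantum groups.

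In this paper we characterize invertibility for arbitrary locally compact quantum groups, by conditions which mention neither freeness nor an isomorphism. Consider commuting actions of $G_1$ and $G_2$ on a von Neumann algebra $M$. Our main result (Theorem~\ref{thm:main}) says that the bimodule category $\DD_M$ generated by $M$ is invertible if and only if the actions are faithful and integrable,
$$
(M^{G_1})'\cap M^{G_2}=(M^{G_2})'\cap M^{G_1}=\C1,
$$
and, for some covariant $M^{G_1}$-module $K$, there is a nonzero $G_2$-invariant $M^{G_1}$-central vector in $K\otimes M$. These conditions are also equivalent to a version of the Morita--Galois condition. No regularity or separability is assumed.

For compact quantum groups acting on a C$^*$-algebra, it follows that the necessary conditions found in~\cite{NY} are sufficient as soon as the actions are faithful (Theorem~\ref{thm:compact}). In general we obtain an equivalence relation on locally compact quantum groups which restricts to the known one on compact quantum groups (Corollary~\ref{cor:relation}).

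The main step is a zero--one law. The invariant central vectors span a submodule of $K\otimes M$. The projection onto it is $G_1$-invariant and commutes with $M^{G_2}$, so it does not involve $M$ at all. A single nonzero vector therefore produces a whole Morita--Galois isomorphism.

Let us mention the other closely related work. For finite tensor categories, a criterion in the spirit of Theorem~\ref{thm:compact} can be extracted from the duality between injective and surjective tensor functors~\cite[Section~7.17]{EGNO}, and a numerical test for unitary fusion categories is given in~\cite{BLV}. For one locally compact quantum group, De Ro~\cite{DR} has described module functors by equivariant correspondences. We use a variant of his result, with a proof adapted to our categories.

\smallskip

There are four sections. Section~\ref{sec:prelim} sets up equivariant modules and Galois actions. Section~\ref{sec:functors} relates module functors to central vectors. The main theorem and its compact version are proved in Section~\ref{sec:invertible}. Section~\ref{sec:morita} treats cotensor products and examples, including those which show that our conditions are independent.

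\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum groups and their actions}

Our reference for locally compact quantum groups is~\cite{KV}. For such a quantum group $G=(L^\infty(G),\Delta)$ we write $G^\op$ for the one with the flipped coproduct, and $\hat G$ for the dual. The multiplicative unitaries $W\in L^\infty(G)\vt L^\infty(\hat G)$ and $V\in L^\infty(\hat G)'\vt L^\infty(G)$ satisfy
$$
\Delta(a)=W^*(1\otimes a)W=V(a\otimes1)V^*,
$$
and their legs generate the indicated algebras on $L^2(G)$. Each of $L^\infty(G)$ and $L^\infty(G)'$ meets each of $L^\infty(\hat G)$ and $L^\infty(\hat G)'$ in the scalars.

A \emph{representation} of $G$ is a Hilbert space $H$ with a unitary $U^H\in B(H)\vt L^\infty(G)$ such that $(\iota\otimes\Delta)(U^H)=U^H_{12}U^H_{13}$. The norm closure of the set of slices $(\iota\otimes\omega)(U^H)$ is then a C$^*$-algebra~\cite{Ku}. Here and below, slices are taken with normal functionals. Representations of all dimensions form a W$^*$-tensor category $\Rep G$, with $U^{H\otimes K}=U^H_{13}U^K_{23}$.

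The regular representations $\lambda=(L^2(G),W_{21})$ and $\rho=(L^2(G),V)$ are intertwined by a self-adjoint unitary $u$ such that $uL^\infty(G)u=L^\infty(G)'$. If $H_0$ denotes $H$ with the trivial representation, then we have Fell's intertwiners
\begin{equation}\label{eq:fell}
U^H\colon H\otimes\rho\to H_0\otimes\rho,\qquad U^H_{21}\colon\lambda\otimes H_0\to\lambda\otimes H.
\end{equation}

An \emph{action} of $G$ on a von Neumann algebra $M$ is an injective normal unital $*$-homomorphism $\alpha\colon M\to M\vt L^\infty(G)$ with $(\alpha\otimes\iota)\alpha=(\iota\otimes\Delta)\alpha$. It is \emph{faithful} if the elements $(\omega\otimes\iota)\alpha(x)$ generate $L^\infty(G)$. An element $x$ is \emph{invariant} if $\alpha(x)=x\otimes1$, and such elements form the algebra $M^G$. A subspace is \emph{stable} if it is preserved by all maps $(\iota\otimes\omega)\alpha$. By \cite[Theorem~2.7]{Va},
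\begin{equation}\label{eq:image}
\alpha(M)=\{z\in M\vt L^\infty(G)\mid(\alpha\otimes\iota)(z)=(\iota\otimes\Delta)(z)\}.
\end{equation}
A \emph{covariant $M$-module} is a representation $K$ of $G$ with a normal unital $*$-representation $\pi$ of $M$ such that $U^K(\pi(x)\otimes1)U^{K*}=(\pi\otimes\iota)\alpha(x)$. The canonical implementation of~\cite{Va} makes $L^2(M)$ a covariant module.

For a set $E$ of operators, let $r(E)$ be the supremum of their range projections.

\begin{lemma}\label{lem:basic}
For any action $\alpha$ of $G$ on $M$:
\begin{itemize}
\item[(i)] if $\alpha(x)\in1\otimes L^\infty(G)$, then $x$ is scalar;
\item[(ii)] if $E\subset M$ is a stable subspace, then $r(E)$ is invariant;
\item[(iii)] the elements $(\iota\otimes\omega)\alpha(x)$ generate $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\alpha(x)=1\otimes a$, then $\Delta(a)=1\otimes a$, so $a\in L^\infty(G)\cap L^\infty(\hat G)'=\C1$.

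(ii) Put $p=r(E)$. Then $((1-p)\otimes1)\alpha(E)=0$, whence $\alpha(p)\le p\otimes1$. If a representation $U$ implements $\alpha$, this gives $(1-p)ap=0$ for all slices $a$ of $U$. Their norm closure is self-adjoint, so $p\otimes1$ commutes with $U$.

(iii) Let $M_0$ be the algebra they generate. Then $\alpha(M)\subset M_0\vt L^\infty(G)$, and \eqref{eq:image} for the action on $M_0$ gives $\alpha(M)\subset\alpha(M_0)$.
\end{proof}

\subsection{Equivariant modules}

For $H\in\Rep G$ we denote by $H\otimes M$ the self-dual right Hilbert $M$-module $B(\C,H)\vt M$. The bounded module maps $H\otimes M\to K\otimes M$ form the space $B(H,K)\vt M$, on which we put
\begin{equation}\label{eq:coaction}
\alpha(T)=U^K_{13}(\iota\otimes\alpha)(T)U^{H*}_{13}.
\end{equation}
By an \emph{equivariant module} we mean a module $X=p(H\otimes M)$, where $p$ is an invariant projection. We write $\LL(X,Y)$ for the space of bounded module maps, and $\LL(X)=\LL(X,X)$. The space $\LL(X,Y)$ is a corner of the von Neumann algebra $\LL(X\oplus Y)$, on which $G$ acts. Hence \eqref{eq:image} and Lemma~\ref{lem:basic}(ii) apply to it.

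If $X$ is an equivariant module, so is $H\otimes X$. The action on $\LL(H\otimes X,K\otimes Y)=B(H,K)\vt\LL(X,Y)$ is again given by~\eqref{eq:coaction}. In particular, $w\otimes T$ is invariant if $w$ is an intertwiner and $T$ is invariant. For $\xi\in H$, let $t_\xi\colon X\to H\otimes X$ be the map $x\mapsto\xi\otimes x$.

For $T\in\LL(X,Y)$ put $\gamma(T)=\alpha(T)_{21}\in\LL(\lambda\otimes X,\lambda\otimes Y)$. As $W$ implements $\Delta$, identity \eqref{eq:image} reads
\begin{equation}\label{eq:gamma}
\gamma(\LL(X,Y))=\LL(\lambda\otimes X,\lambda\otimes Y)^G\cap\big(L^\infty(G)\vt\LL(X,Y)\big).
\end{equation}

We write $X\prec_GY$ if $r(\LL(Y,X)^G)=1$. Equivalently, there are invariant partial isometries $v_k\colon Y\to X$ with $\sum_kv_kv_k^*=1$. This relation is transitive and is preserved by $H\otimes\cdot\,$.

\subsection{Galois actions}

An action is \emph{integrable} if the operator valued weight $(\iota\otimes\varphi)\alpha$ is semifinite, where $\varphi$ is the left Haar weight. By \cite[Theorem~5.3]{Va}, this happens if and only if the covariant module $L^2(M)$ defines a normal representation of $M\rtimes G$. The action is \emph{Galois} if in addition this representation is faithful~\cite[Section~2]{DC}. This property is the von Neumann algebraic substitute for freeness.

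\begin{lemma}\label{lem:galois}
An action is integrable if and only if $M\prec_G\lambda\otimes M$. It is Galois if and only if moreover $\lambda\otimes M\prec_GM$, and then $X\prec_GM$ for every equivariant module $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:fell}, the defining representation of $M\rtimes G$ corresponds to the covariant module $L^2(M)\otimes\rho$, with $M$ acting on the first factor. Thus the two properties say that $L^2(M)$ is quasi-contained in this module, respectively quasi-equivalent to it. The canonical implementation $U$ and the modular conjugations satisfy $(J_M\otimes\hat J)U(J_M\otimes\hat J)=U^*$ and $(J\otimes\hat J)V(J\otimes\hat J)=V^*$, see \cite{Va,KV}. Hence, with $\Sigma$ the flip, the map $T\mapsto\Sigma(J_M\otimes J)TJ_M$ takes the morphisms of covariant modules $L^2(M)\to L^2(M)\otimes\rho$ onto $\LL(M,\rho\otimes M)^G$. Since $\rho\cong\lambda$, both characterizations follow. In the Galois case, $H\otimes M\prec_GH\otimes\rho\otimes M\prec_G\rho\otimes M\prec_GM$.
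\end{proof}

If $\beta$ is an action of $G^\op$ on $Q$, the \emph{cotensor product} is the von Neumann algebra
$$
Q\ct M=\{z\in Q\vt M\mid(\beta\otimes\iota)(z)_{132}=(\iota\otimes\alpha)(z)\}.
$$
For $H\in\Rep G$, the unitary $U^{H*}$ defines a representation $H^\circ$ of $G^\op$, and hence an action on $B(H^\circ)$. By~\eqref{eq:coaction},
\begin{equation}\label{eq:cotensor}
B(H^\circ)\ct M=\LL(H\otimes M)^G.
\end{equation}

\begin{lemma}\label{lem:legs}
If $\alpha$ is Galois, then for every $Q$ the elements $(\iota\otimes\omega)(z)$, $z\in Q\ct M$, generate $Q$. In particular, $\alpha$ is faithful.
\end{lemma}

\begin{proof}
Let $Q_0$ be the algebra they generate, and represent $Q$ on a faithful covariant module $H^\circ$. Choose invariant maps $v_k\colon M\to\rho\otimes M$ with $\sum_kv_kv_k^*=1$. For $a\in Q$, the operator $\beta(a)=U^{H*}(a\otimes1)U^H$ is an endomorphism of $H\otimes\rho$ by~\eqref{eq:fell}. So \eqref{eq:cotensor} gives
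$$
z_{kl}=(1\otimes v_k)^*(\beta(a)\otimes1)(1\otimes v_l)\in Q\ct M.
$$
Since $\beta(a)\otimes1=\sum_{k,l}(1\otimes v_k)z_{kl}(1\otimes v_l)^*$, the first leg of $\beta(a)$ lies in $Q_0$. Lemma~\ref{lem:basic}(iii) now gives $Q_0=Q$. For the last claim take $Q=L^\infty(G)$ and $\beta=\Delta^\op$, so that $Q\ct M=\gamma(M)$.
\end{proof}

\subsection{Conventions}

From now on $\alpha_1$ and $\alpha_2$ are commuting actions of $G_1$ and $G_2$ on a nonzero von Neumann algebra $M$. Both are right actions; a left action of $G$ is the same as a right action of $G^\op$. We put
$$
B_1=M^{G_1},\qquad B_2=M^{G_2}.
$$
Then $G_2$ acts on $B_1$, and covariant $B_1$-modules refer to this action. Similarly, $G_1$ acts on $B_2$.

A representation of one quantum group is regarded as a trivial representation of the other. We denote by $\DD_M$ the W$^*$-category of modules $p(H_1\otimes H_2\otimes M)$, where $H_i\in\Rep G_i$, and where both $p$ and the morphisms are invariant under $G_1$ and $G_2$. The categories $\Rep G_1$ and $\Rep G_2$ act on $\DD_M$, and the two actions commute via the flip. So $\DD_M$ is a bimodule category.

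We write $\LL_i(X,Y)=\LL(X,Y)^{G_i}$, and $\lambda_i$, $\rho_i$, $\gamma_i$ for the objects attached to $G_i$. The spaces $\LL_i(X,Y)$ are stable under both actions. Every definition and statement has a mirror version with the indices exchanged.

\section{Module functors and central vectors}\label{sec:functors}

\subsection{Module functors}

Let $\End_{\Rep G_2}(\DD_M)$ be the category of normal unitary functors $F\colon\DD_M\to\DD_M$ equipped with natural unitaries $\theta_{H,X}\colon H\otimes F(X)\to F(H\otimes X)$, $H\in\Rep G_2$, such that $\theta_{H\otimes K,X}=\theta_{H,K\otimes X}(1\otimes\theta_{K,X})$. Its morphisms are the uniformly bounded natural transformations compatible with~$\theta$.

The next two lemmas are our variant of De Ro's equivariant Eilenberg--Watts theorem~\cite{DR}. As in his work, they depend on Fell absorption. Let $\DD^1_M$ be the category with the same objects as $\DD_M$ and the larger morphism spaces $\LL_1(X,Y)$.

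\begin{lemma}\label{lem:extension}
The category $\End_{\Rep G_2}(\DD_M)$ is identified, by restriction, with the category of normal unitary endofunctors $F$ of $\DD^1_M$ satisfying $\alpha_2F=(F\otimes\iota)\alpha_2$, whose morphisms are the uniformly bounded natural transformations with $G_2$-invariant components. The module structure is given by $\theta_{H,X}t_\xi=F(t_\xi)$.
\end{lemma}

\begin{proof}
We omit the index in $\lambda_2$ and $\gamma_2$. Let $F$ be an equivariant endofunctor of $\DD^1_M$. For an orthonormal basis $(\xi_n)_n$ of $H$, the unitary $\theta_{H,X}=\sum_nF(t_{\xi_n})t_{\xi_n}^*$ satisfies $\theta t_\xi=F(t_\xi)$. Comparing matrix entries, we get
\begin{equation}\label{eq:ampl}
\theta^*F(S)\theta=(\iota\otimes F)(S)\quad\text{for}\ S\in B(H,K)\vt\LL_1(X,Y).
\end{equation}
Hence $\theta$ is natural. It is multiplicative because $t_{\xi\otimes\zeta}=t_\xi t_\zeta$. The slices of $\alpha_2(t_\xi)$ are again maps $t_\zeta$, so
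$$
\alpha_2(\theta)\alpha_2(t_\xi)=(F\otimes\iota)\alpha_2(t_\xi)=(\theta\otimes1)\alpha_2(t_\xi),
$$
and $\theta$ is invariant. We thus get a module functor. It determines $F$, since by \eqref{eq:ampl}
\begin{equation}\label{eq:extension}
\gamma(F(T))=\theta^*F(\gamma(T))\theta\quad\text{for}\ T\in\LL_1(X,Y).
\end{equation}

Conversely, let $(F,\theta)$ be a module functor. The unitary $w=(1\otimes u)W_{21}(1\otimes u)$ is an intertwiner $\lambda\otimes\lambda\to\lambda_0\otimes\lambda$ by~\eqref{eq:fell}, and its second leg generates $L^\infty(G_2)'$. So by \eqref{eq:gamma}, a morphism $S\colon\lambda\otimes X\to\lambda\otimes Y$ of $\DD_M$ belongs to $\gamma(\LL_1(X,Y))$ if and only if
$$
(w\otimes1)(1\otimes S)=(1\otimes S)(w\otimes1).
$$
This is an identity between morphisms of $\DD_M$, and a module functor takes it to the same identity for $\theta^*F(S)\theta$. Therefore \eqref{eq:extension} defines a normal unitary endofunctor of $\DD^1_M$. It extends $F$, as $\gamma(T)=1\otimes T$ for invariant~$T$.

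Next, $\gamma(t_\xi)=s_\xi\otimes1$, where $s_\xi=U^H_{21}(\cdot\otimes\xi)\colon\lambda\to\lambda\otimes H$ is an intertwiner. Naturality and multiplicativity of $\theta$ give
$$
\gamma(F(t_\xi))=(1\otimes\theta_{H,X})(s_\xi\otimes1)=\gamma(\theta_{H,X}t_\xi).
$$
Thus $F(t_\xi)=\theta t_\xi$, and so \eqref{eq:ampl} holds. Together with \eqref{eq:extension} it yields $\gamma F=(\iota\otimes F)\gamma$, which is equivariance.

Finally, a morphism of module functors is natural on $\DD^1_M$ by~\eqref{eq:extension}. In the other direction, naturality with respect to the maps $t_\xi$ is compatibility with $\theta$.
\end{proof}

By a \emph{$B_1$-correspondence} we mean an object $Y\in\DD_M$ with a normal unital $G_2$-equivariant $*$-homomorphism $\pi_Y\colon B_1\to\LL_1(Y)$. We will use three kinds:
\begin{itemize}
\item $H\otimes M$ for $H\in\Rep G_1$, with $b\in B_1$ acting as $1\otimes b$;
\item $K\otimes M$ for a covariant $B_1$-module $(K,\pi)$, with $b$ acting as $\pi(b)\otimes1$;
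\item $F(M)$ for $F\in\End_{\Rep G_2}(\DD_M)$, with $b\in B_1=\LL_1(M)$ acting as $F(b)$.
\end{itemize}

\begin{lemma}\label{lem:EW}
Assume that $\alpha_1$ is Galois.
\begin{itemize}
\item[(i)] The map $\eta\mapsto\eta_M$ is a bijection from the morphisms $F\to F'$ in $\End_{\Rep G_2}(\DD_M)$ onto the $B_1$-linear morphisms $F(M)\to F'(M)$ in $\DD_M$.
\item[(ii)] For every covariant $B_1$-module $K$, the correspondence $K\otimes M$ is of the form $F(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use an argument of Rieffel~\cite[Proposition~5.4]{Ri}. Let $\Phi$ and $\Phi'$ be normal unitary functors from $\DD^1_M$ to a W$^*$-category, and let $s\colon\Phi(M)\to\Phi'(M)$ be $B_1$-linear. Given $X$, choose partial isometries $v_k\in\LL_1(M,X)$ with $\sum_kv_kv_k^*=1$, and put $\eta_X=\sum_k\Phi'(v_k)s\Phi(v_k)^*$. Then $\|\eta_X\|\le\|s\|$, and
\begin{equation}\label{eq:rieffel}
\eta_X\Phi(v)=\Phi'(v)s\quad\text{for all}\ v\in\LL_1(M,X),
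\end{equation}
because $v_k^*v\in B_1$. This identity characterizes $\eta_X$. Hence $\eta$ is the unique natural transformation with $\eta_M=s$, and it is unitary if $s$ is.

(i) Take $\Phi=F$, $\Phi'=F'$ and a $G_2$-invariant $s$. Applying $\alpha_2$ to \eqref{eq:rieffel}, and then using \eqref{eq:rieffel} for the slices of $\alpha_2(v)$, we get
$$
\alpha_2(\eta_X)\alpha_2(F(v))=(F'\otimes\iota)(\alpha_2(v))(s\otimes1)=(\eta_X\otimes1)\alpha_2(F(v)).
$$
So $\eta_X$ is invariant, and Lemma~\ref{lem:extension} applies.

(ii) The interior tensor product $\Psi(X)=\LL_1(M,X)\otimes_{B_1}K$ is a normal unitary functor from $\DD^1_M$ to Hilbert spaces, with $\Psi(M)=K$. Apply the above argument to $s=U^K$ and the functors $T\mapsto\Psi(T)\otimes1$ and $T\mapsto(\Psi\otimes\iota)\alpha_2(T)$. We obtain unitaries $U^X\in B(\Psi(X))\vt L^\infty(G_2)$ such that
$$
U^Y(\Psi(T)\otimes1)=(\Psi\otimes\iota)(\alpha_2(T))U^X\quad\text{for}\ T\in\LL_1(X,Y).
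$$
Both $(\iota\otimes\Delta)(U^X)$ and $U^X_{12}U^X_{13}$ are natural transformations from $\Psi(\cdot)\otimes1\otimes1$ to $(\Psi\otimes\Delta)\alpha_2(\cdot)$. They agree at $M$, so they are equal, and $\Psi(X)\in\Rep G_2$. The functor $F(X)=\Psi(X)\otimes M$ is equivariant by the last displayed identity.
\end{proof}

\subsection{Invariant central vectors}

For a $B_1$-correspondence $Y$ we put
$$
\HH(Y)=\{T\in\LL_2(M,Y)\mid\pi_Y(b)T=Tb\ \text{for all}\ b\in B_1\},
$$
and call its elements \emph{invariant central vectors}. We write $Y\lesssim Y'$ if the range projections of the $G_2$-invariant $B_1$-linear maps $Y'\to Y$ have supremum $1$. This relation is transitive. Note that neither definition asks for $G_1$-invariance. In the next lemma $\HH(Y)$ appears as a Hilbert space of isometries, as in Roberts' work~\cite{Ro}.

\begin{lemma}\label{lem:central}
Assume that $B_1'\cap B_2=\C1$.
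\begin{itemize}
\item[(i)] For $H,H'\in\Rep G_1$, the $G_2$-invariant $B_1$-linear maps $H\otimes M\to H'\otimes M$ form the space $B(H,H')\otimes1$.
\item[(ii)] For every $B_1$-correspondence $Y$, the space $\HH(Y)$ is a representation of $G_1$, and there is a $B_1$-linear isometry $j\colon\HH(Y)\otimes M\to Y$ in $\DD_M$ with $jj^*=r(\HH(Y))$. In particular, $j$ is unitary if $Y\lesssim M$.
\item[(iii)] The projection $jj^*$ commutes with every $G_2$-invariant $B_1$-linear element of $\LL(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The space in question is $B(H,H')\vt(B_1'\cap B_2)$.

(ii) For $T,T'\in\HH=\HH(Y)$ we have $T^*T'\in B_1'\cap B_2=\C1$. So $\HH$ is a Hilbert space, and an orthonormal basis $(T_k)_k$ consists of isometries with orthogonal ranges. Then $j=\sum_kT_kt_{T_k}^*$ is a $G_2$-invariant $B_1$-linear isometry with $jj^*=r(\HH)$.

The space $\HH$ is stable under $\alpha_1$, since $b$ and $\pi_Y(b)$ are $G_1$-invariant and the actions commute. Therefore $(T_k^*\otimes1)\alpha_1(T_l)=1\otimes u_{kl}$ for some $u_{kl}\in L^\infty(G_1)$. Moreover, $\alpha_1(jj^*)=jj^*\otimes1$ by Lemma~\ref{lem:basic}(ii). It follows that the matrix $(u_{kl})$ is unitary and that $\alpha_1(T_l)=\sum_kT_k\otimes u_{kl}$. By coassociativity this matrix is a representation of $G_1$ on $\HH$, and the last formula says that $j$ is $G_1$-invariant.

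(iii) Such an element and its adjoint map $\HH$ into itself.
\end{proof}

\section{Invertible bimodule categories}\label{sec:invertible}

\subsection{Invertibility and Morita--Galois objects}

Every $H\in\Rep G_1$ defines a $(\Rep G_2)$-module functor $\Lambda_1(H)=H\otimes\cdot\,$, whose extension to $\DD^1_M$ is $T\mapsto1\otimes T$. In this way we get tensor functors
$$
\Lambda_1\colon\Rep G_1\to\End_{\Rep G_2}(\DD_M),\qquad\Lambda_2\colon\Rep G_2\to\End_{\Rep G_1}(\DD_M).
$$
In the rigid setting invertibility is characterized in terms of these functors, see \cite[Proposition~4.2]{ENO} and \cite[Theorem~3.2]{NY}. We take that characterization as the definition.

\begin{definition}
The bimodule category $\DD_M$ is \emph{invertible} if $\Lambda_1$ and $\Lambda_2$ are equivalences.
\end{definition}

\begin{definition}\label{def:MG}
We call $M$ a \emph{W$^*$-Morita--Galois object} for $(G_1,G_2)$ if both actions are Galois and there are nonzero covariant $B_i$-modules $(K_i,\pi_i)$, $i=1,2$, and a unitary $S\colon K_1\otimes M\to K_2\otimes M$ in $\DD_M$ such that
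\begin{equation}\label{eq:exchange}
S(\pi_1(x)\otimes y)=(\pi_2(y)\otimes x)S\quad\text{for all}\ x\in B_1,\ y\in B_2.
\end{equation}
\end{definition}

\begin{remark}\label{rem:half}
If $B_1'\cap B_2=\C1$, then half of this structure is automatic. Suppose we only have a covariant $B_1$-module $K_1$, a representation $K_2$ of $G_1$ and a $B_1$-linear unitary $S$ in $\DD_M$. For $y\in B_2$, Lemma~\ref{lem:central}(i) gives $S(1\otimes y)S^*=\pi_2(y)\otimes1$ for some $\pi_2(y)$. The homomorphism $y\mapsto S(1\otimes y)S^*$ is $G_1$-equivariant, so $(K_2,\pi_2)$ is a covariant $B_2$-module, and \eqref{eq:exchange} holds.
\end{remark}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Consider commuting actions of locally compact quantum groups $G_1$ and $G_2$ on a nonzero von Neumann algebra $M$, with fixed point algebras $B_1$ and $B_2$. The following conditions are equivalent:
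\begin{itemize}
\item[(a)] the bimodule category $\DD_M$ is invertible;
\item[(b)] the functor $\Lambda_1$ is an equivalence;
\item[(c)] $M$ is a W$^*$-Morita--Galois object;
\item[(d)] both actions are faithful and integrable, $B_1'\cap B_2=B_2'\cap B_1=\C1$, and $\HH(K\otimes M)\ne0$ for some covariant $B_1$-module $K$.
\end{itemize}
\end{theorem}

Explicitly, the last condition in (d) asks for a nonzero $T\in B(\C,K)\vt M$ such that
$$
(\pi(b)\otimes1)T=Tb\quad(b\in B_1),\qquad U^K_{13}(\iota\otimes\alpha_2)(T)=T\otimes1.
$$
When $B_1=B_2=\C1$ we can take $T=1$, which gives the following.

\begin{corollary}\label{cor:ergodic}
Two commuting actions that are ergodic, faithful and integrable are both Galois.
\end{corollary}

The implication (a)$\Rightarrow$(b) is trivial. We prove (b)$\Rightarrow$(c), (c)$\Leftrightarrow$(d) and (c)$\Rightarrow$(a) in turn.

\subsection{From invertibility to Morita--Galois objects}

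Assume (b). Let $Z$ be either $M$ or $\lambda_1\otimes M$, and put $p_X=r(\LL_1(Z,X))\in\LL_1(X)$. These projections are $G_2$-invariant by Lemma~\ref{lem:basic}(ii). For $T\in\LL_1(X,Y)$ we have $Tp_X=p_YTp_X$, and likewise for $T^*$, so $Tp_X=p_YT$. By Lemma~\ref{lem:extension}, the family $(p_X)_X$ is an endomorphism of the identity functor $\Lambda_1(\C)$, hence a scalar. As $p_Z=1$, we get $X\prec_{G_1}Z$ for all $X$. Thus $\alpha_1$ is Galois by Lemma~\ref{lem:galois}.

The algebra $B_1'\cap B_2$ is stable under $\alpha_1$. So for $c$ in this algebra, $\gamma_1(c)$ is a $B_1$-linear endomorphism of $\lambda_1\otimes M$ in $\DD_M$. By Lemma~\ref{lem:EW}(i) and fullness of $\Lambda_1$, it lies in $B(L^2(G_1))\otimes1$. Hence $c$ is scalar by Lemma~\ref{lem:basic}(i).

Now consider the covariant $B_1$-module $K_1=L^2(B_1)\otimes\rho_2$, with $B_1$ acting on the first factor. By Lemma~\ref{lem:EW} and essential surjectivity of $\Lambda_1$, there are $K_2\in\Rep G_1$ and a $B_1$-linear isomorphism $S\colon K_1\otimes M\to K_2\otimes M$ in $\DD_M$. By polar decomposition we may take $S$ unitary, and Remark~\ref{rem:half} gives~\eqref{eq:exchange}. As a representation of $G_2$, the space $K_1$ is a nonzero multiple of $\lambda_2$, while $K_2$ is trivial. Therefore $M\prec_{G_2}\lambda_2\otimes M\prec_{G_2}M$, and $\alpha_2$ is Galois too. This proves (c).

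\subsection{Morita--Galois objects and relative commutants}

Assume (c). Galois actions are integrable, and they are faithful by Lemma~\ref{lem:legs}. For nonzero $\xi\in K_2$, the map $S^*t_\xi$ is a nonzero element of $\HH(K_1\otimes M)$. If $c\in B_2'\cap B_1$, then $1\otimes c$ commutes with $\LL_2(K_2\otimes M)=B(K_2)\vt B_2$. Conjugating by $S$, we see that $\pi_1(c)\otimes1$ commutes with $\LL_2(K_1\otimes M)$. By \eqref{eq:cotensor} and Lemma~\ref{lem:legs}, $\pi_1(c)$ is scalar, and then so is $c$ by~\eqref{eq:exchange}. Symmetrically, $B_1'\cap B_2=\C1$. This proves (d).

For the converse we first recover the Galois property. The argument is modelled on the proof that minimal integrable actions are outer~\cite{Va}.

\begin{lemma}\label{lem:automatic}
If $\alpha_1$ is faithful, $B_1'\cap B_2=\C1$ and $\LL_1(M,\lambda_1\otimes M)\ne0$, then $\alpha_1$ is Galois.
\end{lemma}

\begin{proof}
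Put $E=\LL_1(M,\lambda_1\otimes M)$. The projections $q=r(E^*)$ and $p=r(E)$ are nonzero, and they are central in $B_1$ and $\LL_1(\lambda_1\otimes M)$, respectively. Both are $G_2$-invariant by Lemma~\ref{lem:basic}(ii). Hence $q\in B_1'\cap B_2$, so $q=1$.

Similarly, $p$ lies in $B(L^2(G_1))\vt B_2$ and commutes with $1\otimes B_1$, so $p=p_0\otimes1$. It also commutes with $\gamma_1(M)$ and $L^\infty(\hat G_1)'\otimes1$. By faithfulness, $p_0\in L^\infty(G_1)'\cap L^\infty(\hat G_1)=\C1$. Thus $p=1$, and Lemma~\ref{lem:galois} applies.
\end{proof}

Assume (d). By the lemma and its mirror version, both actions are Galois. Put $K_2=\HH(K\otimes M)$, and let $j\colon K_2\otimes M\to K\otimes M$ be the isometry of Lemma~\ref{lem:central}. The nonzero projection $jj^*$ is $G_1$-invariant, so it belongs to $B(K)\vt B_1$. The elements of $1\otimes B_2\subset\LL(K\otimes M)$ are $G_2$-invariant and $B_1$-linear, so they commute with $jj^*$ by Lemma~\ref{lem:central}(iii). Consequently
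$$
jj^*\in B(K)\vt(B_2'\cap B_1)=B(K)\otimes1.
$$
Write $jj^*=e\otimes1$. Since $jj^*$ is $G_2$-invariant and $B_1$-linear, $K_1=eK$ is a nonzero covariant $B_1$-module. The restriction of $j^*$ is a $B_1$-linear unitary $K_1\otimes M\to K_2\otimes M$ in $\DD_M$. By Remark~\ref{rem:half}, this proves (c).

\subsection{From Morita--Galois objects to invertibility}

Assume (c). We already know that both relative commutants are trivial, so Lemma~\ref{lem:central} and its mirror version are available.

\begin{lemma}\label{lem:all}
Let $M$ be a W$^*$-Morita--Galois object, with $K_1$ and $K_2$ as in Definition~\ref{def:MG}.
\begin{itemize}
\item[(i)] For every $Y\in\DD_M$ there are $K\in\Rep G_2$ and a unitary $K_2\otimes Y\to K\otimes M$ in $\DD_M$ which carries $1\otimes\LL_1(Y)$ into $B(K)\otimes1$.
\item[(ii)] Every $B_1$-correspondence $Y$ satisfies $Y\lesssim M$.
\end{itemize}
\end{lemma}

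\begin{proof}
(i) Regard $K_2\otimes Y$ as a $B_2$-correspondence via $\pi_2(\cdot)\otimes1$. Since $Y\prec_{G_1}M$, for the mirror version of the relation $\lesssim$ we have
$$
K_2\otimes Y\lesssim K_2\otimes M\cong K_1\otimes M\lesssim M.
$$
The mirror version of Lemma~\ref{lem:central}(ii) gives a $B_2$-linear unitary $K_2\otimes Y\to K\otimes M$ in $\DD_M$. The elements of $1\otimes\LL_1(Y)$ are $G_1$-invariant and $B_2$-linear, so the mirror version of Lemma~\ref{lem:central}(i) applies to them.

(ii) Take $K$ as in (i). The equivariant homomorphism $1\otimes\pi_Y(\cdot)$ becomes $\pi(\cdot)\otimes1$, so $(K,\pi)$ is a covariant $B_1$-module. The maps $t_\xi$, $\xi\in K_2$, show that $Y\lesssim K\otimes M$. We claim that
$$
K\otimes M\lesssim K\otimes\rho_2\otimes M\lesssim K_1\otimes\rho_2\otimes M\lesssim K_1\otimes M\cong K_2\otimes M\lesssim M,
$$
where in the first four terms $B_1$ acts on the first factor. The first and third relations hold because $\alpha_2$ is Galois. The isomorphism is $S$, and the last relation is clear.

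For the second relation, note that $\pi_1$ is injective by~\eqref{eq:exchange}. So there are $B_1$-linear operators $a_k\colon K_1\to K$ with $\sum_ka_ka_k^*=1$. The operators
$$
w_k=U^{K*}(a_k\otimes1)U^{K_1}\colon K_1\otimes\rho_2\to K\otimes\rho_2
$$
are intertwiners by \eqref{eq:fell} and are $B_1$-linear by covariance. As $\sum_kw_kw_k^*=1$, the claim follows.
\end{proof}

By Lemmas~\ref{lem:EW}(i) and~\ref{lem:central}(i), the morphisms $\Lambda_1(H)\to\Lambda_1(H')$ are the $G_1$-invariant elements of $B(H,H')\otimes1$. So $\Lambda_1$ is fully faithful. For any $F\in\End_{\Rep G_2}(\DD_M)$, Lemmas~\ref{lem:all}(ii) and~\ref{lem:central}(ii) provide a $B_1$-linear unitary $\HH(F(M))\otimes M\to F(M)$ in $\DD_M$. Then $F\cong\Lambda_1(\HH(F(M)))$ by Lemma~\ref{lem:EW}(i). Hence $\Lambda_1$ is an equivalence. Condition (c) is symmetric, so $\Lambda_2$ is an equivalence as well. This completes the proof of Theorem~\ref{thm:main}.

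\begin{remark}\label{rem:any}
By Lemmas~\ref{lem:all}(ii) and~\ref{lem:central}(ii) and Remark~\ref{rem:half}, either one of the modules in Definition~\ref{def:MG} can be prescribed arbitrarily. For instance, we can take $K_1=L^2(B_1)$. We have not determined whether the other module is then always $L^2(B_2)$, as it is in the setting of~\cite{NY}.
\end{remark}

\subsection{Compact quantum groups}

Let now $G_1$ and $G_2$ be reduced compact quantum groups with commuting actions on a nonzero unital C$^*$-algebra $A$, in the sense of~\cite{NY}. We again call $\alpha_i$ faithful if the elements $(\omega\otimes\iota)\alpha_i(a)$, $\omega\in A^*$, generate $L^\infty(G_i)$. This holds if they generate $C(G_i)$, and in particular for free actions.

Let $\DD_A$ be the category of finitely generated equivariant Hilbert $A$-modules. Its objects are the summands of the modules $H_1\otimes H_2\otimes A$, with $H_i$ in the category $\Rep_fG_i$ of finite dimensional representations. We use the following results of~\cite{NY}.
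\begin{itemize}
\item If a compact quantum group $G$ acts on $A$ with $\dim A^G<\infty$, then $(B(H)\otimes A)^G$ is finite dimensional for all $H\in\Rep_fG$ (proof of Proposition~1.4).
\item The category $\DD_A$ is invertible if and only if it is semisimple, the action of $\Rep_fG_2$ is proper, and $\Rep_fG_1\to\End_{\Rep_fG_2}(\DD_A)$ is an equivalence (Theorem~3.2). Properness means that, for all $X$ and $Y$, only finitely many irreducible $H\in\Rep_fG_2$ satisfy $\DD_A(X,H\otimes Y)\ne0$.
\item The category $\DD_A$ is invertible if and only if $A$ is a Morita--Galois object. In this case the actions are free, and the fixed point algebras are finite dimensional with trivial relative commutants (Theorem~3.7 and Proposition~3.4).
\end{itemize}

\begin{theorem}\label{thm:compact}
The bimodule category $\DD_A$ is invertible, or equivalently $A$ is a Morita--Galois object, if and only if both actions are faithful, at least one of $A^{G_1}$ and $A^{G_2}$ is finite dimensional, and
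$$
(A^{G_1})'\cap A^{G_2}=(A^{G_2})'\cap A^{G_1}=\C1.
$$
In this case $A$ is weakly dense in a W$^*$-Morita--Galois object.
\end{theorem}

\begin{proof}
Necessity has just been recalled. Assume that the conditions hold, with $\dim A^{G_1}<\infty$, say. Compose the invariant conditional expectation onto $A^{G_1\times G_2}$ with a faithful state on that algebra. This gives a faithful invariant state $\psi$ on $A$, and the actions extend to the weak closure $M$ of $A$ in the GNS representation. They are faithful, and integrable by compactness.

The spectral subspaces of $A$ for $G_1\times G_2$ are finite dimensional, so they coincide with those of $M$. Hence every von Neumann subalgebra $N\subset M$ stable under both actions is the weak closure of $N\cap A$. Applying this to $B_1$ and to $B_1'\cap B_2$, we get $B_1=A^{G_1}$ and $B_1'\cap B_2=\C1$. Also $B_2'\cap B_1\subset(A^{G_2})'\cap A^{G_1}=\C1$.

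Take $K=L^2(B_1,\psi)$, with an orthonormal basis $(x_k)_k$. The vector $T=\sum_kx_k\otimes x_k^*\in K\otimes M$ is $B_1$-central. It equals $m^*(1)$, where the product $m\colon K\otimes K\to K$ is an intertwiner, so it is $G_2$-invariant. By Theorem~\ref{thm:main}, $M$ is a W$^*$-Morita--Galois object and $\Lambda_1$ is an equivalence.

It remains to return to $\DD_A$. The algebras $B(H_2)\otimes(B(H_1)\otimes A)^{G_1}$ are finite dimensional for $H_i\in\Rep_fG_i$. So the $G_1$-invariant maps between any two objects of $\DD_A$ form a finite dimensional $G_2$-comodule. This shows that $\DD_A$ is semisimple and that $\Rep_fG_2$ acts properly.

Since the spectral subspaces agree, $\DD_A$ is a full subcategory of $\DD_M$, and $\DD_M$ is its completion under Hilbert direct sums. Hence module endofunctors of $\DD_A$ extend to $\DD_M$, and morphisms between them extend uniquely. Every such functor $F$ is therefore isomorphic to some $\Lambda_1(H)$. The algebra $\End(H)$ embeds into the endomorphism algebra of $F(A)$, so $H$ is finite dimensional. Thus $\Rep_fG_1\to\End_{\Rep_fG_2}(\DD_A)$ is an equivalence.
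\end{proof}

In the other direction, von Neumann algebras produce no new equivalences between compact quantum groups.

\begin{proposition}\label{prop:corner}
Let $M$ be a W$^*$-Morita--Galois object for compact quantum groups $G_1$ and $G_2$. Then there is a nonzero projection $e\in B_1\cap B_2$ such that $eB_1e$ is finite dimensional and $eMe$ contains a weakly dense C$^*$-algebraic Morita--Galois object.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:any}, we may take for $K_2$ the GNS module of a normal $G_1$-invariant state on $B_2$. Let $\zeta$ be its cyclic vector. Then $T=S^*t_\zeta\colon M\to K_1\otimes M$ is a $B_1$-linear isometry invariant under both actions. Choose a finite dimensional subrepresentation of $K_1$, with orthonormal basis $(\xi_n)_n$, such that
$$
a=\sum_nT^*t_{\xi_n}t_{\xi_n}^*T\in B_1\cap B_2
$$
is nonzero. For $b\in B_1$ we have $t_\xi^*Tb=t^*_{\pi_1(b)^*\xi}T$. Therefore
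$$
\|b^*ab\|\le\sum_n\|\pi_1(b)^*\xi_n\|^2=\omega(bb^*),
$$
where $\omega$ is a positive functional on $B_1$. Take a nonzero spectral projection $e$ of $a$ with $a\ge\varepsilon e$ for some $\varepsilon>0$. Every nonzero projection $q\in eB_1e$ then has $\omega(q)\ge\varepsilon$. So $eB_1e$ is finite dimensional.

By Lemma~\ref{lem:basic}(ii), the central support $r(Me)$ of $e$ lies in $B_1'\cap B_2$, so it equals $1$. Choose $v_k\in Me$ with $\sum_kv_kv_k^*=1$. The morphisms $\gamma_1(\gamma_2(v_k))^*$ embed $\lambda_1\otimes\lambda_2\otimes M$ into a multiple of $\lambda_1\otimes\lambda_2\otimes eM$. The former module contains $M$ by compactness. Hence $eM$ generates $\DD_M$, and $\DD_{eMe}\cong\DD_M$ as bimodule categories. So $eMe$ satisfies condition (d) of Theorem~\ref{thm:main}.

Let $A$ be the norm closed span of the joint spectral subspaces of $eMe$. It is weakly dense in $eMe$, and $A^{G_i}$ is weakly dense in $eB_ie$. Thus Theorem~\ref{thm:compact} applies to $A$.
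\end{proof}

\section{Categorical Morita equivalence}\label{sec:morita}

\subsection{Cotensor products}

Condition (d) allows us to compose Morita--Galois objects directly.

\begin{proposition}\label{prop:compose}
Let $M$ and $N$ be W$^*$-Morita--Galois objects for $(G_1,G^\op)$ and $(G,G_3)$, respectively. Then $P=M\ct N$ is a W$^*$-Morita--Galois object for $(G_1,G_3)$.
\end{proposition}

\begin{proof}
Denote by $\beta$ the action of $G^\op$ on $M$ and by $\alpha$ that of $G$ on $N$. Put $B=M^{G_1}$. The actions of $G_1$ and $G_3$ on $M\vt N$ restrict to $P$, and $P^{G_1}=B\ct N$. By Lemma~\ref{lem:legs} the first leg of $P$ generates $M$, so $G_1$ acts faithfully on $P$.

Let $z\in(P^{G_1})'\cap P^{G_3}$. It lies in $M\vt N^{G_3}$ and commutes with $1\otimes N^G$, so $z=x\otimes1$. Since $z\in P$, the element $x$ is $G^\op$-invariant. It commutes with $B$ by Lemma~\ref{lem:legs}, so it is scalar.

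For $Q=\LL(M\oplus(\lambda_1\otimes M))^{G_1}$ we have $Q\ct N=\LL(P\oplus(\lambda_1\otimes P))^{G_1}$. The off-diagonal corners of $Q$ are nonzero, hence so are those of $Q\ct N$ by Lemma~\ref{lem:legs}. Thus the action of $G_1$ on $P$ is Galois by Lemma~\ref{lem:automatic}. The same arguments apply with $G_1$ and $G_3$ exchanged.

It remains to find an invariant central vector. Take a nonzero covariant $B$-module $(K_0^\circ,\pi_0)$, where $K_0\in\Rep G$. By \eqref{eq:cotensor}, $\pi_0\otimes\iota$ is a $G_3$-equivariant homomorphism $P^{G_1}\to\LL(K_0\otimes N)^G$. Lemma~\ref{lem:all}(i) for $N$ provides a nonzero $L\in\Rep G$, a covariant $P^{G_1}$-module $(K,\pi)$, and a unitary $S\colon H\otimes N\to K\otimes N$ in $\DD_N$, where $H=L\otimes K_0$, such that
$$
S(1\otimes(\pi_0\otimes\iota)(z))=(\pi(z)\otimes1)S\quad\text{for}\ z\in P^{G_1}.
$$
The representation $H^\circ$ is given by $U^{K_0*}_{23}U^{L*}_{13}$, so $1\otimes\pi_0(\cdot)$ makes it a covariant $B$-module. By Lemma~\ref{lem:all}(ii) for $M$, there is a nonzero $T\in\HH(H^\circ\otimes M)$. Invariance of $T$ and $S$ under $G^\op$ and $G$ means that
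$$
(\iota\otimes\beta)(T)=U^H_{13}T_{12},\qquad(\iota\otimes\alpha)(S)=S_{12}U^H_{13}.
$$
Consider the nonzero element $R=S_{13}T_{12}\in B(\C,K)\vt M\vt N$. Applying $\beta$ to its second leg or $\alpha$ to its third gives the same result, $S_{13}U^H_{14}T_{12}$. Hence $R\in B(\C,K)\vt P$. It is $G_3$-invariant because $S$ is. The intertwining properties of $T$ and $S$ give $Rz=(\pi(z)\otimes1)R$ for $z\in P^{G_1}$. So $P$ satisfies condition (d) of Theorem~\ref{thm:main}.
\end{proof}

\begin{definition}
Locally compact quantum groups $G$ and $G'$ are \emph{categorically Morita equivalent} if there is a W$^*$-Morita--Galois object for $(G^\op,G')$.
\end{definition}

\begin{corollary}\label{cor:relation}
This is an equivalence relation. On compact quantum groups it coincides with the categorical Morita equivalence of~\cite{NY}.
\end{corollary}

\begin{proof}
The algebra $L^\infty(G)$ with the actions $\Delta^\op$ and $\Delta$ satisfies condition (d), which gives reflexivity. Transitivity is Proposition~\ref{prop:compose}. Definition~\ref{def:MG} is preserved by passing to complex conjugates of all algebras and Hilbert spaces, and the unitary antipode identifies the conjugate of $G$ with $G^\op$. This gives symmetry. The last claim follows from Theorem~\ref{thm:compact} and Proposition~\ref{prop:corner}.
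\end{proof}

\subsection{Examples}

Any two commuting ergodic Galois actions satisfy Definition~\ref{def:MG} with $K_1=K_2=\C$. The following example lies at the opposite extreme.

\begin{example}
Every locally compact quantum group $G$ is categorically Morita equivalent to $\hat G^\op$. For finite quantum groups this is M\"uger's result~\cite{Mu}, and in general it is the dynamical form of De Ro's equivalence $\Rep G\cong\End_{\Rep\hat G}(\mathrm{Hilb})$~\cite{DR}.

Let $G_1=\hat G$ and $G_2=G$ act on $M=B(L^2(G))$ by $\alpha_1(x)=\hat V(x\otimes1)\hat V^*$ and $\alpha_2(x)=V(x\otimes1)V^*$. Then $B_1=L^\infty(G)$ and $B_2=L^\infty(\hat G)$. These algebras generate $M$ and have trivial relative commutants. Since $\alpha_2|_{B_1}=\Delta$ and $\alpha_1|_{B_2}=\hat\Delta$, the actions commute and are faithful and integrable.

Take the covariant $B_1$-module $K=\rho$ and a unit vector $\xi\in L^2(G)$, and put $T=V^*W^*t_\xi$. For $b\in B_1$ we have $Tb=V^*\Delta(b)W^*t_\xi=(b\otimes1)T$. As an operator between Hilbert spaces, $T$ is a composition of intertwiners $\rho\to\rho_0\otimes\rho\to\rho_0\otimes\rho\to\rho\otimes\rho$, which means that it is $G_2$-invariant. So condition (d) holds.
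\end{example}

\begin{example}
No part of condition (d) can be omitted. In each of the following cases exactly one requirement fails, and the remaining cases are obtained by exchanging the indices.
\begin{itemize}
\item[(1)] Let $M=\C$, with $G_1$ a nontrivial finite group and $G_2$ trivial. Then $\alpha_1$ is not faithful.
\item[(2)] Let $M=L^\infty(\mathbb T)$, with $G_1=\mathbb Z$ acting by an irrational rotation and $G_2=\mathbb T$ by translations. Both actions are ergodic and faithful, but $\alpha_1$ is not integrable.
\item[(3)] Let $M=C(\Gamma)$ for a nontrivial finite group $\Gamma$, with $G_1$ trivial and $G_2=\Gamma$ acting by translations. Then $B_2'\cap B_1=M$.
\item[(4)] Let $M$ be the tracial weak closure of an irrational rotation algebra, with the gauge actions of $G_1=G_2=\mathbb T$. Then $B_1$ and $B_2$ are diffuse maximal abelian subalgebras with trivial intersection. By Theorem~\ref{thm:main} and Proposition~\ref{prop:corner}, $\HH(K\otimes M)=0$ for every $K$.
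\end{itemize}
The C$^*$-versions of (1), (3) and (4) show the same for the conditions of Theorem~\ref{thm:compact}.
\end{example}

\end{document}
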